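# A Tricritical Point and a Fourth Phase in the Doubletrace Cubic-Quartic Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact nonlinear flow equation is applied to the quartic matrix model with a $\mathrm{Tr}M\,\mathrm{Tr}M^3$ interaction at large $N$. We prove that symmetry breaking is first order on one side of a unique tricritical point and continuous on the other. The continuous line is given by complete elliptic integrals. It borders a stable asymmetric two-cut phase, which is absent from earlier phase diagrams of the model.

## 1. Introduction

A renormalization group calculation produces candidates for the critical points of a matrix model. Whether a candidate is ever reached is decided by the global minimum of the free energy, and for a multitrace model this is a non-convex problem. We study it for the $N\times N$ hermitian matrix model

$$B\,\mathrm{Tr}M^2+C\,\mathrm{Tr}M^4+D\,\mathrm{Tr}M\,\mathrm{Tr}M^3, \tag{1}$$

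proposed in [1] as a minimal approximation to noncommutative phi-four theory.

Put $\tilde B=B/N^{3/2}$, $\tilde C=C/N^2$ and $\tilde D=D/N$. The region relevant to uniform order is

$$b=-\tilde B/\sqrt{\tilde C}>0,\qquad 0\le\kappa=-\tilde D/\tilde C<1 .$$

After a rescaling of $M$, an eigenvalue distribution $\mu$ with moments $m_j$ has energy

$$I[\mu]=-\frac b2m_2+\frac14m_4-\frac\kappa4m_1m_3-\Sigma[\mu],\qquad \Sigma[\mu]=\iint\log|u-u'|\,d\mu\,d\mu . \tag{2}$$

We have $|m_1m_3|\le m_4$, and $m_1,m_2,m_3$ are weakly continuous on sets where $m_4$ is bounded. The large deviation principle [9] and Varadhan's lemma therefore apply. The planar free energy is $F(b,\kappa)=\min I$, and the eigenvalues concentrate on the minimizers.

At $\kappa=0$ the unique minimizer $\mu_0$ is even. It has one cut for $b\le2$ (the disordered phase) and two cuts for $b>2$ (the non-uniform phase) [12]. An asymmetric one-cut minimizer is called uniform.

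For $\kappa>0$ the literature contains two pictures.

- Ydri and Ahmim [2] reduce (1) approximately to a cubic model. They obtain a line of fixed points, which they assign to the transition between uniform and non-uniform order. They regard the disordered-to-uniform transition as a second order Ising transition, as suggested by the simulations of [1].
- Bukor and Tekel [3] solve the saddle point equations numerically. They find three phases, a triple point at $\kappa\approx0.5772$, first order transitions into the uniform phase, and no stable asymmetric two-cut phase.

A stable asymmetric two-cut phase is known in a different multitrace model, the $(1,0)$ Dirac ensemble, where it is entered by a first order transition [4, 5].

In this note we prove the following result. It confirms the picture of [3] up to the triple point and corrects both pictures at large $b$.

**Theorem.** *There is a threshold $\kappa_+(b)\in(0,1)$ such that $\mu_0$ is the only minimizer for $\kappa<\kappa_+$, while every minimizer has $m_1\ne0$ for $\kappa>\kappa_+$. Equation (27) below has a unique root $b_*$, with $b_*>4$, and the following hold.*

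- *(a) For $0<b<b_*$ the transition is first order: $|m_1|$ and $\partial_\kappa F$ jump at $\kappa_+$.*
- *(b) For $b\ge b_*$ the transition is continuous, and $\kappa_+$ is the solution in $(0,1)$ of*

$$\frac{\kappa(4+\kappa)}{(4-\kappa)^2}=\frac{K(k)}{b\,[(b+2)E(k)-2K(k)]},\qquad k^2=\frac{b-2}{b+2}. \tag{3}$$

*Just above this line there are exactly two minimizers. They are mirror images, and each has two cuts of unequal mass. With $\delta=\kappa-\kappa_+$, the quantities $|m_1|$ and $F(b,0)-F(b,\kappa)$ are of order $\delta^{1/2}$ and $\delta^2$ for $b>b_*$. At $b=b_*$ they are of order $\delta^{1/4}$ and $\delta^{3/2}$.*

- *(c) For $\kappa\ge4/7$ every minimizer with $m_1\neq0$ is uniform and is given in closed form by (29). Moreover $\kappa_+(b)>4/7$ for $b\le2$, so the disordered phase jumps directly to the uniform phase.*
- *(d) Let $b\to\infty$ with $\kappa=(2\log4b+\tau)/b^2$. Then $|m_1|/\sqrt b\to s$, where $s=0$ for $\tau\le0$ and $s=1$ for $\tau\ge1-\log2$. In between, the minimizers are asymmetric two-cut measures for large $b$, and*

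$$\tau=1-\frac{(1+s)\log(1+s)-(1-s)\log(1-s)}{2s}. \tag{4}$$

The approach has three steps.

- A shift of the matrix reduces (2) exactly to a Landau function of one variable. It is built from the free energy $G$ of the singletrace quartic model at fixed trace.
- The loop equation gives a first order nonlinear equation for $G$. It resembles the nonlinear renormalization group equation of Higuchi, Itoi, Nishigaki and Sakai [6], with the mass as flow parameter instead of $N$. Its characteristics are Whitham flows [7].
- A comparison argument, of the kind standard for Hamilton–Jacobi equations [11], gives a lower bound on $G$ that is exact through fourth order. This turns local stability into global stability.

Section 2 treats the singletrace model, whose phases are described in [8]. Section 3 proves the theorem and compares it with the fixed points of [2]. Section 4 states what remains open. All decimals are direct evaluations of displayed formulas.

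## 2. Matrix flow equation

### 2.1 One-cut and two-cut solutions

Write $n_j$ for the moments of a probability measure $\nu$, and define

$$G(R,n)=\min_{n_1=n}\Big\{\frac14\int(u^2-R)^2d\nu-\Sigma[\nu]\Big\}-\frac38 . \tag{5}$$

We use three standard facts [10].

- The functional $-\Sigma$ is strictly convex.
- The semicircle maximizes $\Sigma$ at fixed variance, so $\Sigma\le\frac12\log\mathrm{Var}-\frac14$.
- The equilibrium measure of a polynomial $V$ is characterized by $V(u)-2\int\log|u-u'|\,d\nu(u')$ being constant on the support and no smaller elsewhere.

The minimizer in (5) is thus unique and continuous in $(R,n)$. It is the equilibrium measure of $V=u^4/4-Ru^2/2-\eta u$, and $\int V'd\nu=0$ fixes the multiplier as $\eta=n_3-Rn$. Hence $G$ is $C^1$ and even in $n$, with

$$\partial_nG=\eta,\qquad \partial_RG=-e/2,\qquad e:=n_2-R. \tag{6}$$

The constant in (5) makes $G(R,0)=0$ for $R\ge2$. The resolvent $W$ obeys the loop equation

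$$(V'-2W)^2=4(f-e),\qquad f(u)=\tfrac14V'(u)^2-u^2-nu . \tag{7}$$

**Lemma 1.** *If $f'$ has five distinct real zeros and $u_3$ is the middle one, then $e\ge f(u_3)$.*

*Proof.* Since $W$ is analytic off the real line, a non-real zero of $f-e$ would be multiple, and hence a zero of $f'$. So $f-e$ has only real zeros. Such a polynomial has no positive local minimum, and $u_3$ is a local minimum. ∎

**One cut.** Let the support be $|u-S|\le2\sqrt Q$, and put $q=Q^2$, $t=1+3q$ and $v=u-S$. Expanding (7) at infinity gives the density

$$\frac1{2\pi}\Big(v^2+3Sv+\frac{1-q}Q\Big)\sqrt{4Q-v^2}, \tag{8}$$

together with

$$R=3Q+3S^2-\frac1Q,\quad n=St,\quad \frac\eta n=\frac1Q-\frac{2S^2}t,\quad e=\frac{(1-q)^2}Q+(6q-2)S^2 . \tag{9}$$

Positivity at $v=0$ requires $Q\le1$, so a single cut has length at most 4. The virial identity $n_4=1+Rn_2+\eta n$ and the Chebyshev expansion of the logarithm give

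$$G=\tfrac14(n\eta-Re)-\tfrac12\log Q+6S^2Q^3+\tfrac18(1-q)(1-3q). \tag{10}$$

For $R<2$ and small $n$ this is the true solution. With $Q,q,t$ evaluated at $S=0$, (9) yields

$$G=G(R,0)+\frac{n^2}{2Q}+\frac{n^4}{4t^3}+O(n^6),\qquad \partial_R\frac1Q=-\frac1t,\qquad \partial_R^2G(R,0)=\frac{1-q}2 . \tag{11}$$

Since $dq/dR=2Q^3/t\le\frac12$, it follows that $G(R,0)\le(2-R)^3/24$ for $R\le2$.

**Two cuts.** The integral of $V'-2W$ over a gap vanishes, so $f-e$ has a double zero $u=-x$ in the gap. With the four endpoints, this exhausts its zeros. Put $y=-V'(-x)/2$. The equations $f'(-x)=0$ and $f(-x)=e$ give

$$\eta=Rx-x^3+2y,\qquad n=(R-3x^2)y+2x,\qquad e=y^2-x^2+nx. \tag{12}$$

With $z=u-x/2$ we have $V'-2W=(u+x)\sqrt\sigma$, where

$$\sigma=(z^2-R+\tfrac34x^2)^2-4yz+6xy-4,\qquad \int_{\rm gap}(z+\tfrac32x)\sqrt\sigma\,dz=0. \tag{13}$$

Conversely, suppose $\sigma$ has four simple real zeros and the gap condition in (13) holds. Then $|u+x|\sqrt{-\sigma}/2\pi$ satisfies the equilibrium conditions.

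### 2.2 The flow in the two-cut region

**Lemma 2.** *Let the minimizer in (5) have two cuts and $n>0$. Then $x,y>0$, $R>3x^2$, and the right cut is the heavier one. Moreover $T:=G-n\eta/2$ satisfies*

$$T\ge-0.015\,n^4,\qquad 2-R\le\min(0.51,\ 0.28\,n^2). \tag{14}$$

*Proof.* The zeros $z_1<\dots<z_4$ of $\sigma$ sum to zero, so $z_1<-z_3$. Also $\sigma(-z)-\sigma(z)=8yz$.

Suppose $y>0$. If $z>0$ lies in the gap, then so does $-z$, and it has larger weight $\sqrt\sigma$. The barycentre $-3x/2$ of the gap is therefore negative. The same reflection shows that the mass difference $\frac1{2\pi}\int(z+\frac32x)\sqrt{-\sigma}\,dz$ is positive. From $z_1,z_2<-3x/2$ we get $4R-3x^2=\sum z_i^2>9x^2$. Thus $n>0$ by (12). The case $y<0$ is the mirror image, and $y=0$ gives $x=n=0$.

The Jacobian of $(x,y)\mapsto(\eta,n)$ is the value of $\sigma$ at $u=-x$, which is positive. We may therefore follow the flow

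$$\frac{dn}{dR}=\frac y2,\qquad \frac{d\eta}{dR}=-\frac x2 . \tag{15}$$

Along it, at fixed $u$,

$$\partial_R\big[(u+x)\sqrt\sigma\big]=-\tfrac12\partial_u\sqrt\sigma .$$

Indeed, after multiplication by $2(u+x)\sqrt\sigma$, both sides equal $-(2u-x)V'-2yu$ plus a constant, and both vanish at $u=-x$. The right side is an exact derivative. So the flow preserves the gap condition and the masses of both cuts. By (6) and (12),

$$dT/dR=\tfrac12x^3y>0 .$$

Now decrease $R$. Both $n$ and $T$ decrease, and $n$ stays positive because $x=y=0$ is itself a trajectory. The zeros $z_i$ stay bounded, so a cut of fixed mass cannot shrink to a point. Since $R>3x^2$, the flow must stop, and it can stop only when the gap closes. It therefore suffices to prove (14) at that point.

There (8) has an interior double zero, so $9S^2Q=4(1-q)$ with $\frac15\le q\le1$. By (9),

$$R=\frac{1+5q}{3Q},\qquad n^2=\frac{4(1-q)t^2}{9Q},\qquad e=\frac{1+15q}{4}S^2,\qquad \frac\eta n=\frac{1+35q}{9Qt}.$$

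Integrating $dT=-\frac12e\,dR-\frac12n^2d(\eta/n)$ from $q=1$ gives

$$-T=\frac1{324}\int_q^1(1-r)\Big(5-\frac1r\Big)\Big(39-\frac7r\Big)dr\le\min\Big(0.06,\ \frac{16}{81}(1-q)^2\Big).$$

Also $R\ge2\sqrt5/3>1.49$. We distinguish two ranges.

- On $\frac15\le q\le0.45$, the function $n^2$ increases up to $q=\frac13$ and then decreases. It exceeds 2 at both ends, which gives (14).
- For $0.45\le q<1$ we have $-T/n^4\le q/t^4<0.015$ and $(2-R)/n^2=3(5Q-1)/[4(1+Q)t^2]\le3/(2t^2)<0.28$.

At $q=1$, (14) is trivial. ∎

### 2.3 Expansion around the symmetric two-cut solution

For $R\ge2$ put $\Delta=4+(R-2)\cos^2\phi$. With integrals over $|\phi|\le\pi/2$, define

$$H=\int\frac{d\phi}{\Delta^{1/2}},\quad L=\int\frac{\Delta-2}{2\Delta^{1/2}}d\phi,\quad X=\int\frac{\cos^2\phi}{\Delta^{3/2}}d\phi,\quad Y=\int\frac{(\Delta+2)\cos^2\phi}{2\Delta^{3/2}}d\phi .$$

Then $H=2K/\sqrt{R+2}$ and $L=\sqrt{R+2}\,E-H$, with modulus $k^2=(R-2)/(R+2)$. Differentiating under the integral, and integrating $\partial_\phi(\Delta^{-1/2}\sin\phi\cos\phi)$, we find

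$$H'=-X/2,\qquad L'=Y/2,\qquad H=RX+2Y,\qquad L=RY+2X. \tag{16}$$

Define

$$a=\frac HL,\qquad \beta=-a'=\frac{X^2+RXY+Y^2}{L^2},\qquad \alpha=\frac A{L^4}, \tag{17}$$

$$12A=(R^2-1)Y^4+6RXY^3+18X^2Y^2+6RX^3Y+3X^4 .$$

By (16), $(R^2-4)X'=Y-\frac32RX$ and $(R^2-4)Y'=3X-\frac12RY$. Substitution gives

$$A'=-2X^3Y. \tag{18}$$

We will need the following elementary properties.

- $X$ and $Y$ are positive and decreasing, and $2/(R+4)\le X/Y\le1/3$. Hence $Ra>2$, and $a\le5/7$ for $R\ge4$.
- $(L/\sqrt R)'=-X/R^{3/2}$, so $L/\sqrt R$ decreases from $\pi/\sqrt8<9/8$ to 1. Hence $Y\le9/(8\sqrt R)$ and $X\le3/(8\sqrt R)$.
- $A$ decreases from $\pi^4/1024<1/10$ to $1/12$.
- The expansions of $K$ and $E$ at $k=1$ give $Ra=\log4R+O(R^{-1}\log^2R)$.

The next identity is used twice. Put $p=n/L$, and let $\Gamma(R,n)=\frac12an^2+\gamma(R,p)$ be any $C^1$ function. Form $f$ with $\eta=\partial_n\Gamma=Hp+\omega$, where $\omega=\partial_p\gamma/L$. For any $x$, with $\xi=x-pX$,

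$$f(-x)+2\partial_R\Gamma=2\partial_R\gamma+pYx^3+\tfrac14(\omega+x^3-R\xi)^2-\xi^2 . \tag{19}$$

Here $\partial_R\Gamma$ is taken at fixed $n$ and $\partial_R\gamma$ at fixed $p$. To verify (19), use $-V'(-x)=2pY+\omega+x^3-R\xi$ and $2\partial_R\Gamma=2\partial_R\gamma-\beta n^2-pY\omega$.

**Lemma 3.** *For $R\ge2$ and small $n\neq0$ the minimizer has two cuts. The function $G$ is the restriction of a function analytic in $(R,n)$, and*

$$G(R,n)=\tfrac12a(R)n^2+\tfrac14\alpha(R)n^4+O(n^6). \tag{20}$$

*Proof.* Near $x=y=0$ the quartic factorizes analytically as $\sigma=((z-z_0)^2-\epsilon)((z+z_0)^2-\epsilon')$. At $x=y=0$ we have $(z_0,\epsilon,\epsilon')=(0,R-2,R+2)$. Divided by $\epsilon$, the gap condition reads

$$\int_{-1}^1\big(z_0+\tfrac32x+r\sqrt\epsilon\big)\sqrt{(1-r^2)\big(\epsilon'-(2z_0+r\sqrt\epsilon)^2\big)}\,dr=0 .$$

This is even in $\sqrt\epsilon$, hence analytic even at $R=2$. Its $x$-derivative at the origin is positive. So it has an analytic solution $x(R,y)$, odd in $y$.

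Let $\sigma_0=(z^2-R)^2-4$. For $R>2$ the linearization of (13) is

$$\tfrac32x\int_{\rm gap}\sigma_0^{1/2}=2y\int_{\rm gap}z^2\sigma_0^{-1/2}.$$

The substitution $z=\sqrt{R-2}\sin\phi$ shows that the second integral is $RH-2L=(R^2-4)X$. An integration by parts shows that the first is $\frac43(RL-2H)=\frac43(R^2-4)Y$. Thus $(x,y)=p\,(X,Y)+O(p^3)$, and by continuity this holds at $R=2$ too.

Near $R=2$ we have $x\simeq y/3$, so $\sigma>0$ at $z=0$ for $R\ge2$ and $y\neq0$. The gap is therefore open, and we have found the equilibrium measure. It has $\eta=an+\hat\alpha n^3+O(n^5)$ for some $\hat\alpha(R)$.

Apply (19) to $\Gamma=G$. The left side vanishes by (6), and $\omega,\xi=O(p^3)$. At order $p^4$ this gives $(\hat\alpha L^4)'=-2X^3Y$. So $\hat\alpha L^4-A$ is constant.

At $R=2$, (12) gives $\eta-n=3x^2y-x^3$ with $(x,y)\simeq(n/8,3n/8)$. Hence $\hat\alpha(2)=1/64=\alpha(2)$, and the constant is zero. ∎

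### 2.4 A global lower bound

The initial condition for the flow is at $R=\infty$. Put

$$\varphi(s)=\tfrac38s^2-\tfrac18\sum_\pm(1\pm s)^2\log(1\pm s)=\sum_{j\ge2}\frac{s^{2j}}{4j(2j-1)(2j-2)}=\frac{s^4}{48}+\frac{s^6}{240}+\cdots$$

**Lemma 4.** *Let $R\to\infty$ with $n/\sqrt R\to s\ge0$. If $G=O(\log R)$, then $s\le1$, the two half-lines carry limiting masses $(1\pm s)/2$, and*

$$\liminf\big(G-\tfrac12an^2\big)\ge\varphi(s).$$

*If $n^2\le R$, then $G-\frac12an^2\to\varphi(s)$.*

*Proof.* Let $U=\frac14\int(u^2-R)^2d\nu$. From $\Sigma\le\frac12\log(R+2\sqrt U)$ we get $U=O(\log R)$. Hence $\int(|u|-\sqrt R)^2d\nu=O(R^{-1}\log R)$. The masses $w_\pm$ of the half-lines then satisfy

$$w_+-w_-=n/\sqrt R+O\big(R^{-1}\sqrt{\log R}\big).$$

By concavity of the logarithm, the interaction between the half-lines is at least $-w_+w_-\log4R-o(1)$.

On each half-line use the variable $v=\sqrt R(|u|-\sqrt R)\ge-R$. The potential becomes $v^2(1+v/2R)^2$, which is at least $v^2/4$ and tends to $v^2$ locally uniformly. By tightness and lower semicontinuity of the logarithmic energy, a half-line of mass $w$ has energy at least the Gaussian minimum $w^2[\frac34+\frac12\log(2R/w)]$, up to $o(1)$. Adding the three terms and subtracting $\frac38$,

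$$G\ge\tfrac12(w_+-w_-)^2\log4R+\varphi(w_+-w_-)-o(1).$$

The first term is $\frac12an^2+o(1)$. For $n^2\le R$ the bound is attained up to $o(1)$ by two semicircles centred at $\pm\sqrt R$, with masses $(1\pm n/\sqrt R)/2$. ∎

**Proposition 5.** *Let $R\ge4$. Then $G\ge n^4/16$ for $n^2\ge2R$, and*

$$G(R,n)\ge\frac12an^2+\frac14\alpha n^4+\frac{n^6}{400L^6}\qquad\text{for } n^2\le2R. \tag{21}$$

*Proof.* Suppose $n^2\ge2R$ and $\nu$ has variance $\varsigma$. Then

$$G\ge\tfrac14(n^2+\varsigma-R)^2-\tfrac12\log\varsigma-\tfrac18\ge\tfrac14(n^2-R)^2+\tfrac12\log(n^2-R)+\tfrac38 ,$$

which exceeds $n^4/16$.

For $0\le n\le\sqrt{2R}$ we have $p^2\le2$. We compare $G$ with the function $\Gamma$ defined by

$$\gamma=\tfrac14Ap^4+c(R)p^6,\qquad c(R)=\frac1{240}-\frac1{40R^2}>\frac1{400}.$$

Let $d(R)$ be the minimum of $G-\Gamma$ over this range of $n$, and suppose $d(R)<0$. The difference vanishes at $n=0$. At $n^2=2R$ we have $G\ge R^2/4\ge R>\Gamma$. So the minimum is interior, and there

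$$\eta=\partial_n\Gamma=an+\omega,\qquad 0<\omega\le0.15\,p^3/\sqrt R,\qquad \eta<0.3\,R^{3/2}.$$

*Step 1: Lemma 1 applies at this point.* We evaluate $f'=\frac12V'V''-2u-n$ at four points:

$$f'\big(-\sqrt{R/2}\big)=\tfrac R4\big(R^{3/2}/\sqrt8-\eta\big)+\sqrt{2R}-n>0,$$

$$f'\big(-\sqrt R/3\big)\le\sqrt R\,\big[-\tfrac8{81}R^2+\tfrac23+\tfrac{\sqrt2}4(R-4)+0.15\big]<0,$$

$$f'(0)=\tfrac12R\eta-n>0,\qquad f'\big(\sqrt{R/3}\big)=-2\sqrt{R/3}-n<0 .$$

The second line uses $a<3/4$, and the third uses $Ra>2$. Hence $f'$ has five real zeros, and $e\ge f(-x)$ for some $0<x<\sqrt R/3$.

*Step 2: $G-\Gamma$ decreases in $R$ at this point.* Put $x_0=pX\le0.133\sqrt R$, and

$$\chi=x^2+xx_0+x_0^2<R/5,\qquad \omega_0=\omega+x_0^3 .$$

By (18) and (19),

$$f(-x)+2\partial_R\Gamma=\frac{p^6}{10R^3}+g,\qquad g=pY\chi\xi+\tfrac14\big(\omega_0-(R-\chi)\xi\big)^2-\xi^2 .$$

Note that $(R-\chi)^2-4>R^2/3$.

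- If $\xi\ge0$, drop the first term of $g$ and minimize over $\xi$. This gives $g\ge-3\omega_0^2/R^2$.
- If $\xi<0$, drop $\omega_0$, use $\chi\le3x_0^2$, and minimize over $\xi$. This gives $g\ge-3(3p^3X^2Y)^2/R^2$.

By the bounds of Section 2.3, both $\omega_0$ and $3p^3X^2Y$ are at most $p^3/(6\sqrt R)$. Thus $g\ge-p^6/(12R^3)$, and

$$\partial_R(G-\Gamma)=-\tfrac12(e+2\partial_R\Gamma)<0 .$$

*Step 3.* The continuous function $d$ therefore decreases immediately to the right of any point where it is negative. If it were negative somewhere, we would have $\limsup_{R\to\infty}d<0$. But $\gamma\to s^4/48+s^6/240\le\varphi(s)$, so Lemma 4 gives $\liminf d\ge0$. Hence $G\ge\Gamma$. ∎

## 3. Multitrace matrix model

### 3.1 The Landau function

Put $\lambda=\kappa/(4-\kappa)\in[0,\frac13)$. Every $\mu$ is, in exactly one way, the translate by $\lambda n$ of a measure $\nu$ with mean $n$, and then $m_1=(1+\lambda)n$. This shift removes the third moment from (2):

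$$\tfrac14m_4-\tfrac\kappa4m_1m_3=\tfrac14n_4-\tfrac32\lambda^2n^2n_2-\lambda^3(2+\tfrac34\lambda)n^4 .$$

Minimizing at fixed $n$ gives $F=\frac38-\frac14b^2+\min_n\Phi(n)$, where

$$\Phi(n)=G(R,n)-b\lambda(1+2\lambda)n^2-\lambda^3(2+3\lambda)n^4,\qquad R=b+3\lambda^2n^2 . \tag{22}$$

At a stationary point $n\ne0$, (6) gives

$$\eta/n=2R\lambda(1+2\lambda)+3\lambda^2e+2\lambda^3n^2, \tag{23}$$

$$\Phi=\Phi-\tfrac12n\Phi'=T+\tfrac32\lambda^2n^2e+\lambda^3(2+3\lambda)n^4 . \tag{24}$$

The function $F$ is concave in $\kappa$, and testing with $\mu_0$ gives $F(b,\kappa)\le F(b,0)$. So equality holds exactly on an interval $[0,\kappa_+]$. We write $\lambda_+$ for the corresponding value of $\lambda$.

Any minimizer other than $\mu_0$ has $m_1m_3>0$, and it pushes $F$ below $F(b,0)$ at every larger $\kappa$. This proves the dichotomy in the theorem.

To see that $\kappa_+<1$, take a semicircle of mean $m$ and variance $m^{-2}$. It has

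$$I=-\tfrac12bm^2+\tfrac14(1-\kappa)m^4+\log m+O(1),$$

which tends to $-\infty$ when $1-\kappa=m^{-4}\to0$. Positivity of $\kappa_+$ will follow from (a) and (b).

### 3.2 The tricritical point

For $b\ge2$, Lemma 3 gives

$$\Phi=\tfrac12\big[a-2b\lambda(1+2\lambda)\big]n^2+\big[\tfrac14\alpha-\tfrac32\lambda^2\beta-\lambda^3(2+3\lambda)\big]n^4+O(n^6), \tag{25}$$

with $a,\alpha,\beta$ evaluated at $b$. The quadratic term vanishes at

$$\lambda_c=\tfrac14\big(\sqrt{1+4a/b}-1\big)<\tfrac14 , \tag{26}$$

which is equation (3). The tricritical equation is

$$\Theta(b):=\tfrac14\alpha-\tfrac32\lambda_c^2\beta-\lambda_c^3(2+3\lambda_c)=0. \tag{27}$$

**Lemma 6.** *The ratio $\Theta/\alpha$ is strictly increasing on $[2,\infty)$. It has a unique zero $b_*$, and $b_*>4$.*

*Proof.* Write $h=Y/L\le1/b$. We bound three logarithmic derivatives.

First, $\beta=(LX+HY)/2L^2$ and $(LX+HY)'=LX'+HY'<0$. So $-\beta'/\beta\ge h$.

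Second, (26) gives

$$-\frac{\lambda_c'}{\lambda_c}=\frac{1+2\lambda_c}{1+4\lambda_c}\Big(\frac1b+\frac\beta a\Big)\ge\frac34\Big(h+\frac h2\Big)=\frac98h .$$

Third, $12A\ge6bXY^3\ge54bX^3Y$ and $L\le\frac43bY$. Hence

$$0<-\alpha'/\alpha=h\,(2+2X^3L/A)<3h\le3/b. \tag{28}$$

It follows that $\lambda_c^2\beta/\alpha$ and $\lambda_c^3(2+3\lambda_c)/\alpha$ both decrease strictly. They tend to zero, because $\alpha\sim1/(12b^2)$ and $\lambda_c=O(b^{-2}\log b)$.

At $b=4$ we have $\frac14\le X/Y\le\frac13$. This gives $\alpha/4<0.00133$, $\beta>0.094$ and $\lambda_c>0.07$. The two negative terms in (27) then exceed $0.0014$ in total, so $\Theta(4)<0$. ∎

The ratio of the negative terms in (27) to $\alpha/4$ is $1.014$ at $b=4.7$ and $0.959$ at $b=4.8$. The tricritical point is thus

$$b_*\approx4.7,\qquad \kappa_*\approx0.22 .$$

For the value $\tilde D=-1$ used in [1, 3], this is $\tilde C\approx4.6$.

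### 3.3 The first order line

We prove (a). We first show that the quartic coefficient of $\Phi$ is negative when the quadratic one vanishes. For $2\le b<b_*$ this is Lemma 6.

For $0<b<2$ we use (11), in which $2<t<4$. The quadratic coefficient is $\Pi/2Q$, with

$$\Pi=1-2\lambda(t-2)-\tfrac13\lambda^2(t^2+4t-8).$$

The quartic coefficient is

$$\frac1{4t^3}-\frac{3\lambda^2}{2t}+\frac94\lambda^4(1-q)-\lambda^3(2+3\lambda)<\frac{1-6\lambda^2t^2}{4t^3}.$$

If $\Pi=0$, then $1\le\lambda t+\frac12\lambda^2t^2$. So $\lambda t>\frac12$, and the quartic coefficient is negative.

In both cases the quadratic coefficient decreases with $\lambda$. If it vanishes at some $\lambda<\frac13$, then $\min\Phi<\Phi(0)$ already holds there. Hence it is still strictly positive at $\lambda_+$.

As $\lambda\downarrow\lambda_+$, the minimizers are therefore bounded away from $n=0$. They are also bounded, since $\kappa_+<1$. So they accumulate at a minimizer with $n\neq0$ at $\lambda_+$, which forces $\lambda_+>0$. This minimizer has $m_1m_3>0$. The right derivative of $F$ at $\kappa_+$ is at most $-m_1m_3/4$, while the left derivative is zero. This proves (a).

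### 3.4 The continuous line and the fourth phase

We prove (b). Let $b\ge b_*$ and $\lambda=\lambda_c$. From $a\le5/7$ we get $\lambda<0.08$. We show that $\Phi(n)>0$ for all $n\ne0$.

If $n^2\ge2R$, then $n^2\ge8$, and Proposition 5 gives

$$\Phi\ge\tfrac1{16}n^4-\tfrac38n^2-0.002\,n^4>0.$$

If $n^2\le2R$, then $b\ge0.96R$. Since $\beta$ decreases, and by (28),

$$a(R)\ge a(b)-3\lambda^2n^2\beta(b),\qquad \alpha(R)\ge\alpha(b)-9\lambda^2n^2\alpha(b)/b .$$

Inserting these in (21) and (22) gives

$$\Phi(n)\ge\Theta(b)\,n^4+\Big[\frac1{400L(R)^6}-\frac{9\lambda^2\alpha(b)}{4b}\Big]n^6 .$$

Now use $A<\frac1{10}$, $L(b)^2\le\frac{81}{64}b$ and $L(R)^2/L(b)^2\le R/b$. They give

$$\frac{9\lambda^2\alpha(b)}{4b}L(R)^6\le\frac94\,(0.08)^2\,\frac{81}{640}\,(0.96)^{-3}<0.0021<\frac1{400}.$$

So the bracket is positive, and $n=0$ is the only minimizer at $\lambda_c$. For $\lambda>\lambda_c$ it is unstable by (25). Hence $\lambda_+=\lambda_c$.

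As $\lambda\downarrow\lambda_c$ the minimizers tend to zero, where $\Phi$ is analytic in $n^2$. For $b>b_*$ there are exactly two, with

$$n^2\simeq\frac{b(1+4\lambda_c)}{2\Theta}(\lambda-\lambda_c),\qquad \min\Phi\simeq-\frac{b^2(1+4\lambda_c)^2}{4\Theta}(\lambda-\lambda_c)^2 .$$

At $b=b_*$ the bound above shows that the coefficient of $n^6$ is positive. There are again two minimizers, now with $n^4\asymp\lambda-\lambda_c$ and $-\min\Phi\asymp(\lambda-\lambda_c)^{3/2}$. By Lemmas 2 and 3 these minimizers have two cuts of unequal mass. This proves (b).

For (d), Proposition 5 confines the minimizers to $n^2\le2R$ when $b$ is large. There $R=b+o(1)$, and with $n=s\sqrt b$,

$$b\lambda(1+2\lambda)n^2+\lambda^3(2+3\lambda)n^4=\tfrac12a(R)n^2+\tfrac14\tau s^2+o(1).$$

By Lemma 4, the minimizers converge to the minimizer of $\varphi(s)-\tau s^2/4$ on $[0,1]$. This function is strictly convex in $s^2$. Its stationarity condition $\tau=2\varphi'(s)/s$ is (4), whose right side increases from 0 to $1-\log2$.

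For $0<s<1$ both wells, at distance $2\sqrt R$, carry positive mass. A single cut has length at most 4, so there are two cuts. This proves (d).

### 3.5 The uniform phase and the triple point

We prove (c). The condition $\kappa\ge4/7$ means $\lambda\ge1/6$.

**Exclusion of two cuts.** Suppose a minimizer has two cuts and $n>0$. By Lemma 2 and (12), $\hat x=x/n$ lies in $(0,\frac12)$. With $\hat y=y/n$,

$$e/n^2=\hat y^2+\hat x(1-\hat x)>0 .$$

So (23) gives $\eta/n\ge4R/9$. Then (12) gives $2\hat y\ge R(\frac49-\hat x)$ and $R\hat y\ge1-2\hat x$.

If $\hat x\le\frac49$, multiplying these inequalities gives $e/n^2\ge\frac29+\frac1{18}\hat x$. Otherwise $\hat x(1-\hat x)>\frac29$. In either case $e\ge\frac29n^2$, and (24) and (14) imply

$$\Phi(n)/n^4\ge\tfrac13\lambda^2+2\lambda^3+3\lambda^4-0.015=:P(\lambda).$$

We have $P(1/6)>0.0058$ and $P$ is increasing. This is a contradiction when $b\ge2$, where $\Phi(0)=0$.

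For $b<2$ put $\ell=2-b=2-R+3\lambda^2n^2$. Then $\Phi(0)\le\ell^3/24$, and (14) gives two cases.

- If $\ell\le1$, then $\Phi(0)/n^4\le(0.28+3\lambda^2)^2/24$.
- If $1<\ell<2$, then $3\lambda^2n^2\ge0.49\,\ell$, so $\Phi(0)/n^4\le3.2\lambda^4$.

Both bounds are below $0.0056$ at $\lambda=1/6$, and both grow more slowly than $P$ on $[\frac16,\frac13]$. So $\Phi(n)>\Phi(0)$, a contradiction.

**The uniform solution.** After substitution of (9), equation (23) is linear in $S^2$. Its solution is

$$S^2=\frac{t\,\Pi}{2Q(1+\lambda t)^3},\qquad b=3Q-\frac1Q+3S^2(1-\lambda^2t^2),\qquad m_1=(1+\lambda)St, \tag{29}$$

where $\Pi$ is the polynomial in $\lambda$ and $t=1+3Q^2$ from Section 3.3. The free energy follows from (10) and (22).

**The bound $\kappa_+>4/7$ for $b\le2$.** By (a), it suffices to exclude minimizers with $n\ne0$ at $\lambda=1/6$. There (29) reads

$$S^2Q=\frac{t(188-40t-t^2)}{(t+6)^3},\qquad b=3Q+\frac{\psi(t)-1}Q,\qquad \psi=\frac{t(6-t)(188-40t-t^2)}{12(t+6)^2}.$$

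For $1.6\le t\le4$ we have $9S^2Q>9\cdot47\cdot0.0036\,(4-t)\ge4(1-q)$. The quadratic factor in (8) then has distinct real zeros with product at most $4Q$. It changes sign inside the support, which is impossible.

So $t<1.6$. Then $S^2Q>0.35$ and $t^2/Q\ge16/3$, which give $m_2\ge m_1^2>2.5$. The measure $\mu_0$ has $m_2\le2$ for $b\le2$. Since $\partial_bI=-m_2/2$, a minimizer with $n\neq0$ at some $b\le2$ would imply one at $b=2$. It remains to treat $b=2$.

On $[1,1.6]$ the function $\psi$ is log-concave, with

$$\psi(1)=1.25,\quad (\log\psi)'(1)=\tfrac8{35},\quad \psi(1.25)\approx1.2843,\quad (\log\psi)'(1.25)\approx0.0021 .$$

Hence $\psi<1.29$ and $\psi'<0.3$, and $\psi\ge1.25$ on $[1,1.25]$. It follows that $b<2$ for $0.215\le Q\le1/\sqrt5$. For $Q\le0.215$,

$$db/dQ=3+6\psi'-(\psi-1)/Q^2<0.$$

At $Q=0.19$ the formulas give

$$S^2\approx2.3133,\qquad b\approx2.0100,\qquad G\approx1.3769,\qquad \Phi\approx0.0143 .$$

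The only solution with $b=2$ therefore has $0.19<Q<0.215$. On this part of the branch the density (8) is positive and $d\Phi/db=-(m_2-b)/2<0$. So this solution has $\Phi>0.014>\Phi(0)$. This proves (c) and completes the proof of the theorem. ∎

For $b\le2$ the transition line is now determined by elementary equations. It is the least $\kappa$ for which (29) has a solution with $S\ne0$, non-negative density and $\Phi\le\Phi(0)$. The triple point is its value at $b=2$.

The values $\lambda=0.16863$ and $Q=0.18675$ give $b=2$ and $\Phi=0$ to four decimals. They correspond to $\kappa=0.5772$, in agreement with the numerical value $1/1.732525$ of [3].

### 3.6 Comparison with the fixed points

The fixed points of [2] lie in the plane of effective couplings $(g_3,g_4)$, with $g_3\propto m_1$ and $g_4=b^{-2}$. The theorem changes their interpretation as follows.

- The proposed line of fixed points has $g_3\ne0$ except at one end. The actual line of continuous symmetry breaking is (3), on which $m_1=0$. It projects onto the segment $g_3=0$, $0<g_4\le b_*^{-2}$.
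- There is no Ising critical point between the disordered and uniform phases at $N=\infty$. That transition is first order along its whole length.
- The $(2,5)$ point $(g_3,g_4)=(0.3066,0.0253)$ is the end $q=1/5$ of the merging line in Lemma 2. There $\eta/n\approx1.24$, so (23) requires $\lambda>1/6$. Also $e=n^2/t^2>\frac29n^2$, so the exclusion argument of Section 3.5 applies. This point is never an equilibrium state in the region considered.

## 4. Conclusion

The doubletrace model has at least four stable phases at large $N$. We have determined the order of its symmetry-breaking transition for every $b>0$, the continuous part of the transition line, and the tricritical point at which that part ends. At large $b$ the asymmetric two-cut phase is a strip of relative width about $(1-\log2)/(2\log4b)$ in $\kappa$. Its narrowness may explain why it was not seen numerically.

Two parts of the diagram remain open. For $2<b<b_*$ we have proved that the transition is first order, but we have not located the point where the coexisting ordered state changes from one cut to two. We have also obtained the width of the fourth phase only as $b\to\infty$. The results concern the model (1), and do not decide the order of the transitions in the full noncommutative theory.

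## References

[1] B. Ydri, C. Soudani and A. Rouag, *Quantum gravity as a multitrace matrix model*, arXiv:1706.07724.

[2] B. Ydri and R. Ahmim, *Wilsonian renormalization group for a multitrace matrix model*, arXiv:2008.09564.

[3] B. Bukor and J. Tekel, *Cubic asymmetric multitrace matrix model*, arXiv:2407.20014.

[4] M. D'Arcangelo and S. Gnutzmann, *Symmetry breaking and phase transitions in random non-commutative geometries and related random-matrix ensembles*, arXiv:2601.14141.

[5] B. Bukor, M. Khalkhali, S. Kováčik, A. Kubiš, K. Magdolenová, N. Pagliaroli and J. Tekel, *Asymmetric phase transitions in random noncommutative geometries*, arXiv:2609.19898.

[6] S. Higuchi, C. Itoi, S. Nishigaki and N. Sakai, Nucl. Phys. B **434** (1995) 283, arXiv:hep-th/9409009.

[7] L. Chekhov and A. Mironov, arXiv:hep-th/0209085; G. Álvarez, L. Martínez Alonso and E. Medina, arXiv:1001.4355.

[8] J. Tekel, arXiv:1711.02008; A. Martínez-Finkelshtein, R. Orive and E. A. Rakhmanov, arXiv:1302.3647.

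[9] G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields **108** (1997) 517.

[10] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer (1997); P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, J. Approx. Theory **95** (1998) 388.

[11] M. G. Crandall and P.-L. Lions, Trans. Amer. Math. Soc. **277** (1983) 1.

[12] E. Brézin, C. Itzykson, G. Parisi and J.-B. Zuber, Commun. Math. Phys. **59** (1978) 35; Y. Shimamune, Phys. Lett. B **108** (1982) 407.
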